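# Hard Rods in the Onsager Limit: Poisson Vacancy Bounds and Polynomial Convergence to the Doi Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Doi–Onsager equation $\partial_tf=\operatorname{div}(\nabla f+f\nabla Kf-bf)$, with the exact excluded-volume operator $K$, from $N$ hard spherocylinders of unit length and diameter $\kappa/N$ in three dimensions. The rods make local heat-bath moves of variance of order $\tau$. They never overlap, but they may hop over one another. For every concentration $\kappa$, on every interval where the limit is smooth, and for $N^{-1/10}\le\tau\le\tau_0$, the empirical measure stays within $C\tau$ of $f$ outside an event of probability $C\exp(-cN^{1/10})$. For the classical spatially homogeneous equation, with or without shear, this covers all finite times. The main estimate shows that the dynamics maintains a Poisson law for the vacant volume. We also prove that the conclusion fails for reflecting Brownian rods, which cannot hop.

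## 1. Introduction

Mean-field limits usually concern particles that feel many weak forces. Hard rods are not of this kind. Their pair potential takes only the values $0$ and $\infty$, and in Onsager's scaling a randomly placed rod meets a number of others of order one. The standard kinetic model for them is nevertheless a mean-field equation,
$$
\partial_tf=\operatorname{div}\big(\nabla f+f\,\nabla Kf-b\,f\big).\tag{1.1}
$$
Here $f_t(x,\omega)$ is the density of centres and orientations, $b$ is an imposed flow, and $K$ is the excluded-volume operator. On densities independent of $x$, the kernel of $K$ is a multiple of $|\omega\times\omega'|$. The equation goes back to Onsager [18], Hess [14] and Doi [5], and is the basic molecular model of lyotropic liquid crystals. To our knowledge it has not been derived rigorously from any system of particles with hard cores.

Formal derivations assume that the pair correlation is that of a dilute gas at equilibrium. Proving this by a virial expansion would restrict the concentration, whereas the equation is mainly used at concentrations where the isotropic state is unstable. There is a second obstacle. If the rods move at rate $\tau^{-1}$, the force $\nabla Kf$ is a small bias in moves that are strongly affected by the hard core. A direct coupling therefore loses a factor $e^{CT/\tau}$.

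Our approach is to follow the number of rods that overlap a fixed test rod. This number evolves like an infinite-server queue. An exponential martingale identifies the vacant volume without any knowledge of the arrival rate, so no Gronwall argument is needed at the fast rate. The geometry of thin rods then makes the arrival rate regular, however rough the vacant set is.

We prove three results. The first is convergence to (1.1) at a polynomial rate and at every concentration, with propagation of chaos for trajectories. The second is the construction of admissible hard-core initial states for every smooth profile. The third is that continuous reflecting Brownian rods do not converge to (1.1) in this scaling.

## 2. Literature Overview

The equation is derived by closure approximations in [3, 6, 21]. Bruna, Chapman and Schmidtchen [1] treat dilute planar needles by matched asymptotics. Its equilibria and its hydrodynamic limit have been studied extensively; see [2, 24]. Rigorous work on Doi-type models of suspensions [7, 15] concerns hydrodynamic stresses and interactions, rather than the excluded-volume force. Disertori and Giuliani [4] prove equilibrium nematic order for long rods on a lattice, and Rost [22] treats Brownian hard rods on a line. Monte Carlo moves are a common numerical substitute for Brownian dynamics of rods [19].

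Several of our ingredients have precedents. The move is the proximal sampler of Lee, Shen and Tian [16], applied to one rod at a time. The vacancy law is analogous to local uniformity for Glauber dynamics on graph colourings, due to Dyer and Frieze [8] and Hayes [13]. The smoothing property of $K$ is a form of velocity averaging [12]. Comparing a smoothed empirical measure with the limit through a semigroup is familiar from moderate interactions [10, 17].

**Table 1.** Approaches to mean-field equations for rods.

| Approach | Mechanism | Relation to hard rods |
|---|---|---|
| Closures [3, 6, 21] | Prescribed pair correlation | Formal |
| Matched asymptotics [1] | Two-body inner problem | Formal, dilute and planar |
| Weak or moderate interaction [10, 17, 23] | Coupling or semigroups | No hard core |
| Suspension limits [7, 15] | Stokes homogenization | No Onsager potential |
| This paper | Vacancy martingale and averaging | Exact hard core, any concentration |

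## 3. Model, Dynamics, and Analytic Assumptions

Fix $L\ge3$ and $\kappa,D_\parallel,D_\perp,D_r>0$. Let $M=(\mathbb R/L\mathbb Z)^3\times S^2$, with points $z=(x,\omega)$ and measure $dz=dx\,d\omega$. The operator
$$
\Delta=\nabla_x\cdot\big(D_\parallel\,\omega\otimes\omega+D_\perp(I-\omega\otimes\omega)\big)\nabla_x+D_r\Delta_\omega
$$
is the Laplacian of a Riemannian metric whose volume is a constant multiple of $dz$. The symbols $\nabla$ and $\operatorname{div}$ refer to this metric.

Write $P_s=e^{s\Delta}$ and $\|g\|_{H^r}=\|(1-\Delta)^{r/2}g\|_2$. We use
$$
\|P_sg\|_{H^{r'}}\le Cs^{-(r'-r)/2}\|g\|_{H^r}\quad(r'\ge r,\ 0<s\le1),\qquad H^r\subset C(M)\quad(r>5/2).\tag{3.1}
$$
In particular, Dirac masses are bounded in $H^{-3}$.

The rod $z$ has axis $\ell(z)=\{x+s\omega:|s|\le\frac12\}$ and diameter $\varepsilon=\kappa/N<\frac12$. The rods overlapping it form the set
$$
O(z)=\{z':\operatorname{dist}(\ell(z),\ell(z'))\le\varepsilon\}.
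$$
The configuration space is the open set $\Omega_N=\{(z_1,\dots,z_N):z_j\notin O(z_i)\text{ for }i\ne j\}$. Define
$$
K_Ng(z)=N\int_{O(z)}g,\qquad
Kg(x,\omega)=2\kappa\int_{S^2}|\omega\times\omega'|\iint_{[-\frac12,\frac12]^2}g(x+s\omega-s'\omega',\omega')\,ds\,ds'\,d\omega'.
$$
Substituting $\omega=Re_3$ and $\omega'=Rq$, with $R\in SO(3)$, shows that $K$ preserves smoothness.

For a configuration $Z_t\in\Omega_N$ put
$$
\mu_t=\frac1N\sum_j\delta_{Z^j_t},\qquad n_t(z)=\#\{j:Z_t^j\in O(z)\},\qquad \chi_t=\mathbf 1_{\{n_t=0\}}.
$$
Thus $\chi_t$ indicates where one more rod would fit. Let $\chi^i_t$ be the same function with rod $i$ removed.

**The dynamics.** Let $b$ be a smooth vector field on $M$, let $0<\tau\le\frac12$, and let $\Phi$ be the flow of $b$ over time $2\tau$. Set
$$
\lambda=\frac1{2\tau},\qquad P=P_\tau,\qquad Q=\Phi_\#P,
$$
where $\Phi_\#$ is the push-forward. Each rod has an independent Poisson clock of rate $\lambda$. When clock $i$ rings, we draw an auxiliary point $y$ from $Q\delta_{Z^i}$. We then draw the new state of rod $i$ from $P\delta_y$, conditioned on overlapping no other rod. The new state has density
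$$
\pi^i=\chi^i\,P\Big(\frac{Q\delta_{Z^i}}{P\chi^i}\Big).\tag{3.2}
$$

The denominator is positive because $\chi^i=1$ near $Z^i$. The process is right-continuous and stays in $\Omega_N$. For $b=0$ its jump kernel is symmetric, so it is reversible for the hard-rod Gibbs measure. A single rod then performs a Brownian motion run by a Poisson clock. No potential appears in (3.2).

**Assumption 3.1.** The function $f\in C^\infty([0,T]\times M)$ solves (1.1), and each $f_t$ is a probability density.

**Assumption 3.2.** With $\alpha=N^{-9/20}$ and $0^0=1$, the initial configuration satisfies
$$
\|\mu_0-f_0\|_{H^{-3}}+\sup_{0\le u\le1}\big\|u^{n_0}e^{(1-u)Kf_0}-1\big\|_{H^{-1}}\le C_0\alpha .
$$

The second term says that $n_0(z)$, after averaging in $z$, has the generating function of a Poisson variable of mean $Kf_0(z)$. Both assumptions are verified in Section 5. Constants $c,C$ may depend on $T,f,b,C_0$ and the fixed parameters, but never on $N$ or $\tau$.

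## 4. Main Convergence Theorem

The shape of the particles enters the convergence proof only through the following lemma.

**Lemma 4.1.**

(a) $|O(z)|\le C/N$, and $K,K_N$ are bounded on $L^\infty$ uniformly in $N$.

(b) $K$ is symmetric, $\|Kg\|_{H^1}\le C\|g\|_2$, and $\|(K_N-K)g\|_2\le CN^{-1}\|g\|_2$.

(c) If $|g|\le\mathbf 1_{O(z)}$ for some $z$, then $\|g\|_{H^{-1}}\le C/N$.

*Proof.* Two rods overlap exactly when $x'-x$ lies in the $\varepsilon$-neighbourhood $E$ of the parallelogram $\{s\omega-s'\omega':|s|,|s'|\le\frac12\}$. This body embeds in the torus. By Steiner's formula,
$$
|E|=2\varepsilon|\omega\times\omega'|+2\pi\varepsilon^2+\tfrac43\pi\varepsilon^3,
$$
which gives (a).

For (b), expand in Fourier series in $x$ and put $S(a)=\int_{-1/2}^{1/2}e^{ias}ds$. On the mode $k$, the operator $K$ has the real symmetric kernel
$$
m_k(\omega,\omega')=2\kappa|\omega\times\omega'|\,S(k\cdot\omega)S(k\cdot\omega').
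$$
Since $|S(a)|+|S'(a)|\le C/(1+|a|)$,
$$
(1+|k|)|m_k|+|\nabla_\omega m_k|\le\frac{C(1+|k|)}{(1+|k\cdot\omega|)(1+|k\cdot\omega'|)} .
$$
The right side is bounded in $L^2(S^2\times S^2)$ uniformly in $k$, because $\int(1+|k\cdot\omega|)^{-2}d\omega\le C/(1+|k|)$. This proves the $H^1$ bound.

Let $\nu=\omega\times\omega'/|\omega\times\omega'|$. The body $E$ contains the prism of half-height $\varepsilon$ over the parallelogram. The prism contributes to $K_N$ the kernel $m_k\,\sin(\varepsilon k\cdot\nu)/(\varepsilon k\cdot\nu)$. This differs from $m_k$ by at most $\varepsilon|k||m_k|$, whose $L^2$ norm is at most $C\varepsilon$. The rest of $E$ has volume $O(\varepsilon^2)$, so by Schur's test it contributes an operator of norm at most $CN\varepsilon^2$. This proves (b).

For (c), fix $\omega'$. The body $E$ lies in a box of size $3\times3\times2\varepsilon$. On each line in the short direction, a smooth function $\varphi$ satisfies
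$$
\int_{-\varepsilon}^{\varepsilon}|\varphi|\le2\varepsilon\int_{-1/2}^{1/2}(|\varphi|+|\nabla_x\varphi|).
$$
Integration over the base of the box and over $\omega'$ gives $\int_{O(z)}|\varphi|\le C\varepsilon\|\varphi\|_{H^1}$. ∎

**Theorem 4.2.** Let Assumptions 3.1 and 3.2 hold. There are $\tau_0,c,C>0$ such that, whenever $N^{-1/10}\le\tau\le\tau_0$,
$$
\sup_{t\le T}\Big(\|\mu_t-f_t\|_{H^{-3}}+\|\chi_t-e^{-Kf_t}\|_{H^{-3}}\Big)\le C\tau
$$
with probability at least $1-C\exp(-cN^{1/10})$. In particular, the choice $\tau=N^{-1/10}$ gives the rate $N^{-1/10}$.

**Corollary 4.3.** Let Assumption 3.1 hold. Suppose that the initial law is exchangeable and satisfies Assumption 3.2 almost surely, and that $N^{-1/10}\le\tau_N\to0$. For each fixed $k$, the process $(Z^1,\dots,Z^k)$ converges in law in $D([0,T];M^k)$ to $k$ independent diffusions with initial law $f_0$ and generator
$$
\mathcal L_t=\Delta+(b-\nabla Kf_t)\cdot\nabla .
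$$

**Proof Strategy.** Let $\rho_t$ be the density with which rods have recently been placed, averaged over a time of order $\tau$. It is bounded, but it oscillates on the scale $\varepsilon$. Two martingales show that $\mu_t\approx\rho_t$ and $\chi_t\approx e^{-K\rho_t}$ in weak norms (Appendix A). Since $K$ gains a derivative, the oscillations can then be removed from $\rho_t$. The resulting density nearly solves the equation obtained by replacing $\chi^i$ with $e^{-Kg}$ in (3.2). For bounded $g\ge0$, this equation is $\partial_tg=\mathcal N(g)$, where
$$
\theta_g=e^{-Kg},\qquad v_g=\frac{Qg}{P\theta_g},\qquad \mathcal N(g)=\lambda\,(\theta_g\,Pv_g-g).
$$
An exact heat-semigroup identity shows that it is stable uniformly in $\tau$. This is the content of the next lemma, proved in Appendix B.

**Lemma 4.4.** Let Assumption 3.1 hold, and let $\Lambda<\infty$ and $t_*\le T$. Let $\sigma:[0,t_*]\to L^2$ be absolutely continuous, with
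$$
\sigma_0=f_0,\qquad0\le\sigma_t\le\Lambda,\qquad\|\partial_t\sigma_t-\mathcal N(\sigma_t)\|_2\le\Lambda\tau\quad\text{for a.e. }t .
$$
Then on $[0,t_*]$, with $C$ depending also on $\Lambda$,
$$
\|\sigma-f\|_2+\|\theta_\sigma-\theta_f\|_{H^1}\le C\tau,\qquad
\|P(\sigma-f)\|_\infty+\|P(\theta_\sigma-\theta_f)\|_\infty\le C\tau^{1/10}.
$$

## 5. Verification for Sequential Packings and Homogeneous Flows

Independent rods have a number of overlaps of order $N$, so product laws are not admissible. A weighted random sequential packing replaces them.

**Proposition 5.1.** Let $\kappa>0$ and let $f_0$ be any smooth probability density on $M$. For all large $N$ there is an exchangeable law on $\Omega_N$, with Lebesgue density at most $C^N$, that satisfies Assumption 3.2 almost surely with $C_0$ independent of $N$.

Suppose now that $b=b(\omega)$ is tangent to $S^2$. An example is Jeffery's field $J\omega-(\omega\cdot J\omega)\omega$ for a velocity gradient $J$. For $f=L^{-3}\psi(\omega)$, equation (1.1) is the classical Doi equation
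$$
\partial_t\psi=D_r\operatorname{div}_\omega(\nabla_\omega\psi+\psi\nabla_\omega U)-\operatorname{div}_\omega(b\psi),\qquad U=\frac{2\kappa}{L^3}\int|\omega\times\omega'|\,\psi(\omega')\,d\omega'.\tag{5.1}
$$
The kernel is Lipschitz, so conservation of mass bounds $\nabla_\omega U$. The map $\psi\mapsto U$ also commutes with rotations. Standard parabolic theory therefore gives a global smooth solution for smooth data.

**Corollary 5.2.** For every $\kappa,T>0$ and every smooth probability density $\psi_0$ on $S^2$, the rods started as in Proposition 5.1 converge to the solution of (5.1) in the sense of Theorem 4.2 and Corollary 4.3.

## 6. Reflecting Brownian Rods and the Order of Limits

In Theorem 4.2 the step $\sqrt\tau$ is small compared with the length of a rod and large compared with its diameter. Letting $\tau\to0$ before $N\to\infty$ leads formally to reflecting Brownian rods. By this we mean the diffusion on $\overline{\Omega}_N$ associated with the closure of the form $\int_{\Omega_N}\sum_i|\nabla_iu|^2$ on $C^\infty(M^N)$.

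The tube picture of Doi and Edwards [6] predicts that entanglement suppresses the rotation of such rods on this time scale. In agreement with that prediction, the analogue of Theorem 4.2 is false for them.

**Theorem 6.1.** Let $b=0$, and let $f$ be a smooth spatially homogeneous solution with $f_0>0$ and $\partial_tf_0\not\equiv0$. Start the reflecting Brownian rods from a law with density at most $C_1^N$, such as that of Proposition 5.1. For every $T>0$ there is $r>0$ such that, for all large $N$,
$$
\mathbb P\Big(\sup_{t\le T}\|\mu_t-f_t\|_{H^{-3}}\le r\Big)\le4e^{-N}.
$$

## 7. Conclusion

The Doi–Onsager equation is the limit of hard rods under local heat-bath dynamics at every concentration. On the same time scale it is not the limit of reflecting Brownian rods.

Three questions are left open. We expect the convergence to persist whenever $\sqrt\tau\gg\varepsilon$, but we prove it only for $\tau\ge N^{-1/10}$. For inhomogeneous data we assume that the solution remains smooth. Finally, we do not identify the motion of reflecting rods on the slower Doi–Edwards time scale, where a mobility depending on $f$ is expected.

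## Appendix A. Poisson Vacancy under the Interacting Law

Throughout this appendix, Assumptions 3.1 and 3.2 hold and $\tau\ge N^{-1/10}$. Hence
$$
N^{-1}\tau^{-3}\le\alpha\le\tau^{9/2}.
$$
Let $m=\min_{[0,T]\times M}e^{-Kf}$ and
$$
\zeta=T\wedge\inf\{t:\ \min P\chi_t<m/2\ \text{ or }\ \max Q\mu_t>1+\max f\}.
$$
For $s<\zeta$ and $t\le\zeta$ define
$$
G_s=\frac1N\sum_j\pi^j_s,\qquad w_s=P\Big(\frac{Q\mu_s}{P\chi_s}\Big),\qquad
\rho_t=e^{-\lambda t}f_0+\lambda\int_0^te^{-\lambda(t-s)}G_s\,ds .
$$

**Theorem A.1.** With probability at least $1-C\exp(-cN^{1/10})$,
$$
\|\mu_t-\rho_t\|_{H^{-3}}+\|\chi_te^{K\rho_t}-1\|_{H^{-1}}\le C\alpha\qquad\text{for all }t\le\zeta.\tag{A.1}
$$

We need two lemmas. The first is a standard martingale inequality (compare [20]).

**Lemma A.2.** Let $\mathsf M$ be a Hilbert-space martingale with $\mathsf M_0=0$. Suppose that it is either in discrete time or a compensated sum of jumps of bounded rate. If its jumps and its predictable bracket $\langle \mathsf M\rangle$ are bounded by $C'/N$, then
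$$
\mathbb P(\sup\|\mathsf M\|\ge\alpha)\le\exp\big(1-N^{1/10}/(4eC')\big).
$$

*Proof.* The function $F(x)=\exp\sqrt{1+\beta^2\|x\|^2}$ satisfies $\|D^2F\|\le2\beta^2F$, and $\log F$ is $\beta$-Lipschitz. If $\beta\|y\|\le1$, it follows that
$$
F(x+y)-F(x)-DF(x)y\le e\beta^2\|y\|^2F(x).
$$
Take $\beta=N\alpha/(2eC')$. Then $F(\mathsf M)\exp(-e\beta^2\langle \mathsf M\rangle)$ is a supermartingale started at $e$. Since $F(x)\ge e^{\beta\|x\|}$ and $N\alpha^2=N^{1/10}$, the maximal inequality gives the claim. ∎

**Lemma A.3.** For $s<\zeta$,
$$
0\le G_s\le w_s\le C,\qquad\|\pi_s^j\|_\infty\le C\tau^{-3},\qquad\|P\chi^j_s-P\chi_s\|_\infty+\|G_s-\chi_sw_s\|_\infty\le C\alpha .
$$
Consequently $0\le\rho_t\le C$ for $t\le\zeta$.

*Proof.* We have $\chi\le\chi^j\le1$, so the first bound follows from (3.2) and the definition of $\zeta$. By (3.1), the densities $P\delta_z$ and $Q\delta_z$ are at most $C\tau^{-3}$, which bounds $\pi^j$. The function $\chi^j-\chi$ is supported in $O(Z^j)$, so $P\chi^j-P\chi\le CN^{-1}\tau^{-3}$. Finally,
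$$
G-\chi w=\frac1N\sum_j(\chi^j-\chi)P\Big(\frac{Q\delta_{Z^j}}{P\chi^j}\Big)+\frac{\chi}N\sum_jP\Big(Q\delta_{Z^j}\Big[\frac1{P\chi^j}-\frac1{P\chi}\Big]\Big).
$$
The first term is $O(N^{-1}\tau^{-3})$ because $\sum_j(\chi^j-\chi)=\mathbf 1_{\{n=1\}}$. The second has the same bound because $Q\mu\le C$. ∎

*Proof of Theorem A.1.* Fix a deterministic $t\le T$. For $s\le t$ put $a_s=e^{-\lambda(t-s)}$ and $u_s=1-a_s$. All processes below are stopped at $\zeta$.

*Step 1: the empirical measure.* The drift of $\mu_s$ is $\lambda(G_s-\mu_s)$, while $\partial_s\rho_s=\lambda(G_s-\rho_s)$. Hence $a_s(\mu_s-\rho_s)$ is a martingale in $H^{-3}$. Its jumps are at most $Ca_s/N$ and occur at rate $N\lambda$. Its bracket is therefore at most
$$
\int_0^tN\lambda\,(Ca_s/N)^2\,ds\le C/N.\tag{A.2}
$$
Lemma A.2 and Assumption 3.2 give the first bound in (A.1) at time $t$, on $\{t\le\zeta\}$, outside an event of probability $C\exp(-cN^{1/10})$.

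*Step 2: the vacant set.* Consider
$$
X_s(z)=u_s^{\,n_s(z)}\exp\big(a_sK_N\rho_s(z)\big).
$$
Let $q_j=\int_{O(z)}\pi^j$ be the probability that a move of rod $j$ ends in $O(z)$. Then $\sum_jq_j=K_NG(z)$, and $q_j\le C\alpha$ by Lemmas 4.1(a) and A.3. Write $\iota_j=\mathbf 1_{\{Z^j\in O(z)\}}$. For fixed $u$, the generator applied to $u^{n}$ equals
$$
\lambda\sum_j\Big[u^{n-\iota_j}\big(1-(1-u)q_j\big)-u^n\Big]
=\lambda(1-u)\Big[nu^{n-1}-u^nK_NG-(1-u)u^{n-1}\sum_j\iota_jq_j\Big].
$$
The terms containing $u^{n-1}$ are absent when $n=0$.

In the drift of $X$, the first term on the right is cancelled by $\partial_su_s=-\lambda a_s$. The second is cancelled by $\partial_s(a_sK_N\rho_s)=\lambda a_sK_NG_s$. Since $n(1-u)u^{n-1}\le1$, the third leaves a drift of size at most $C\lambda a_s\alpha$. Its time integral is at most $C\alpha$, uniformly in $z$.

When a rod jumps from $z'$ to $z''$, the function $X$ changes only on $O(z')\cup O(z'')$, and there by at most $Ca_s$. By Lemma 4.1(c), this jump has $H^{-1}$ norm at most $Ca_s/N$. Thus (A.2) and Lemma A.2 apply to the martingale part of $X$.

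Assumption 3.2 and Lemma 4.1(b) give $\|X_0-1\|_{H^{-1}}\le C\alpha$. On $\{t\le\zeta\}$ we have $X_t=\chi_te^{K_N\rho_t}$, which is within $C/N$ of $\chi_te^{K\rho_t}$ in $L^2$. This proves the second bound in (A.1) at time $t$, with the same exceptional probability as before.

*Step 3: all times.* Apply Steps 1 and 2 on the grid of mesh $1/(N\lambda)$, which has at most $CN^2$ points. The number of rings in a grid interval is Poisson of mean one. Outside an event of probability $CN^2e^{-\sqrt N}$, no interval contains more than $\sqrt N$ rings.

Each ring changes $\mu$ by at most $C/N$ in $H^{-3}$, and changes $\chi e^{K\rho}$ by at most $C/N$ in $H^{-1}$. Within an interval, $\rho$ changes by at most $C/N$ in $L^\infty$. Comparing any $t\le\zeta$ with the preceding grid point therefore costs at most $CN^{-1/2}\le C\alpha$. ∎

## Appendix B. Proofs of the Main Results

### Proof of Lemma 4.4

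*Step 1: an exact identity.* Let $v\in L^\infty$ and $\theta\in H^1\cap L^\infty$. The function $F(s)=P_s(P_{\tau-s}v\cdot P_s\theta)$ is continuous in $L^2$ on $[0,\tau]$ and smooth in the interior. The identity $\Delta(gh)-h\Delta g+g\Delta h=2\operatorname{div}(g\nabla h)$ gives
$$
F'(s)=2P_s\operatorname{div}(P_{\tau-s}v\,\nabla P_s\theta).
$$
For $v=v_g$ and $\theta=\theta_g$ we have $F(0)=\theta_gPv_g$ and $F(\tau)=PQg$. Hence $\mathcal N(g)=-Ag+B(g)$, where $A=\lambda(1-P^2)$ and
$$
B(g)=\lambda P(\Phi_\#-1)Pg-\frac1\tau\int_0^\tau P_s\operatorname{div}\big(P_{\tau-s}v_g\,\nabla P_s\theta_g\big)\,ds.\tag{B.1}
$$

For the smooth function $f$ we have $v_f=f/\theta_f+O(\tau)$ in every $C^k$, and $\nabla\theta_f=-\theta_f\nabla Kf$. Taylor expansion of $A$ and of (B.1) therefore yields
$$
\|\mathcal N(f)-\partial_tf\|_2\le C\tau.\tag{B.2}
$$

*Step 2: a Lipschitz bound.* Put $h=\sigma-f$. The functions $\theta_\sigma,\theta_f$ are bounded above and away from zero, and $v_\sigma,v_f$ are bounded. Moreover,
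$$
\nabla(\theta_\sigma-\theta_f)=-\theta_\sigma\nabla Kh-(\theta_\sigma-\theta_f)\nabla Kf .
$$
Lemma 4.1(b) then gives
$$
\|\theta_\sigma-\theta_f\|_{H^1}+\|v_\sigma-v_f\|_2\le C\|h\|_2.\tag{B.3}
$$

Define $[g]=\|g\|_{H^{-1}}+\sqrt\tau\,\|g\|_2$. By (3.1), every vector field $V$ satisfies $[P_s\operatorname{div}V]\le C\sqrt{\tau/s}\,\|V\|_2$ for $s\le\tau$. The vector fields in (B.1) for $\sigma$ and for $f$ differ by
$$
P_{\tau-s}v_\sigma\,\nabla P_s(\theta_\sigma-\theta_f)+P_{\tau-s}(v_\sigma-v_f)\,\nabla P_s\theta_f .
$$
This has $L^2$ norm at most $C\|h\|_2$, by (B.3) and the smoothness of $\theta_f$. By the continuity equation for the flow of $b$, the function $\lambda(\Phi_\#-1)Ph$ is also the divergence of a field of $L^2$ norm at most $C\|h\|_2$. Therefore
$$
[B(\sigma)-B(f)]\le C\|h\|_2.\tag{B.4}
$$

*Step 3: smoothing.* Consider an eigenfunction of $1-\Delta$ with eigenvalue $y\ge1$, and put $\bar y=\min(y,1/\tau)$. The corresponding eigenvalue of $A$ is at least $c(\bar y-1)$. For $0<t\le T$ and $\gamma>0$, the eigenvalue of $e^{-tA}$ is thus at most $C_\gamma(t\bar y)^{-\gamma}$. The norm $[\,\cdot\,]$ is equivalent to the $L^2$ norm with spectral weight $\bar y^{-1/2}$.

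Taking $\gamma=\frac12$ gives the first estimate below. For the second, take $\gamma=\frac9{10}$ and use $H^{13/5}\subset L^\infty$ together with $y^{13/10}\bar y^{-2/5}e^{-\tau y}\le C\tau^{-9/10}$. We obtain
$$
\|e^{-tA}g\|_2\le Ct^{-1/2}[g],\qquad\|Pe^{-tA}g\|_\infty\le C(t\tau)^{-9/10}[g].\tag{B.5}
$$

*Step 4: conclusion.* By (B.2), (B.4) and the hypothesis on $\sigma$,
$$
h_t=\int_0^te^{-(t-s)A}R_s\,ds,\qquad[R_s]\le C(\|h_s\|_2+\tau).
$$
The first estimate in (B.5) gives
$$
\|h_t\|_2\le C\int_0^t(t-s)^{-1/2}(\|h_s\|_2+\tau)\,ds .
$$
Iterating once and applying Gronwall's lemma yields $\|h_t\|_2\le C\tau$. Then $[R_s]\le C\tau$, and the second estimate in (B.5) gives $\|Ph_t\|_\infty\le C\tau^{1/10}$. Finally, (B.3) bounds $\|\theta_\sigma-\theta_f\|_{H^1}$ by $C\tau$, so (3.1) gives $\|P(\theta_\sigma-\theta_f)\|_\infty\le C\tau^{-4/5}\tau$. ∎

### Proof of Theorem 4.2

We work on the event (A.1) and at times $t\le\zeta$.

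*Step 1: removing the oscillations.* The space $\mathcal A=H^1\cap L^\infty$ is an algebra containing $H^3$. Let $\|\cdot\|_*$ be the dual norm. By Lemma 4.1, $K$ maps $L^\infty$ boundedly into $\mathcal A$, so $\|\theta_{\rho}\|_{\mathcal A}\le C$. Since $\chi-\theta_\rho=\theta_\rho(\chi e^{K\rho}-1)$, we get
$$
\|\chi-\theta_\rho\|_*\le C\alpha\le C\tau^{9/2}.
$$
Define
$$
\sigma_t=e^{-\lambda t}f_0+\lambda\int_0^te^{-\lambda(t-s)}\theta_{\rho_s}w_s\,ds,
$$
so that $0\le\sigma\le C$.

By (3.1), $\|w_s\|_{\mathcal A}\le C\tau^{-1/2}$. Writing $G-\theta_\rho w=(G-\chi w)+(\chi-\theta_\rho)w$ and using Lemma A.3, we find $\|\rho-\sigma\|_*\le C\tau^4$. Because $\rho-\sigma$ is bounded,
$$
\|K(\rho-\sigma)\|_2^2=\langle\rho-\sigma,K^2(\rho-\sigma)\rangle\le C\tau^4 .
$$
Altogether,
$$
\|\mu-\sigma\|_{H^{-3}}+\|\chi-\theta_\rho\|_{H^{-3}}\le C\tau^4,\qquad\|\theta_\rho-\theta_\sigma\|_2\le C\tau^2.\tag{B.6}
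$$

*Step 2: the closed equation.* The operator $P$ has norm at most $C\tau^{-3/2}$ from $H^{-3}$ to $L^2$ and from $L^2$ to $L^\infty$. Its norm from $H^{-3}$ to $L^\infty$ is at most $C\tau^{-3}$. Also, $\Phi_\#$ is bounded on $L^2$ and on $L^\infty$. Hence (B.6) implies
$$
\|Q(\mu-\sigma)\|_2+\|P(\chi-\theta_\sigma)\|_2\le C\tau^2,\qquad
\|Q(\mu-\sigma)\|_\infty+\|P(\chi-\theta_\sigma)\|_\infty\le C\tau^{1/2}.\tag{B.7}
$$
Before $\zeta$, the quotients $Q\mu/P\chi$ and $v_\sigma$ have bounded numerators and denominators bounded below. They therefore differ by at most $C\tau^2$ in $L^2$. It follows that
$$
\partial_t\sigma-\mathcal N(\sigma)=\lambda(\theta_\rho-\theta_\sigma)w+\lambda\theta_\sigma P\Big(\frac{Q\mu}{P\chi}-v_\sigma\Big)
$$
has $L^2$ norm at most $C\tau$. Lemma 4.4 applies pathwise on $[0,\zeta]$.

*Step 3: the stopping time.* By (B.7) and Lemma 4.4, at every $t\le\zeta$,
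$$
Q\mu_t\le(1+C\tau)\max f+C\tau^{1/10},\qquad P\chi_t\ge m-C\tau^{1/10}.
$$
If $\tau_0$ is small, neither stopping condition holds at time $\zeta$. The configuration is constant on a right neighbourhood of $\zeta$, so $\zeta=T$. The theorem now follows from (B.6) and Lemma 4.4. ∎

### Proof of Corollary 4.3

Fix $\varphi\in C^\infty(M)$ and put $\mathcal R(g)=(P(g\varphi)-\varphi Pg)/Pg$. By (3.2), the drift of $\varphi(Z^i)$ is
$$
d^i=\lambda\big(\langle Q\delta_{Z^i},\varphi+\mathcal R(\chi^i)\rangle-\varphi(Z^i)\big).
$$
On the event (A.1), Lemma A.3 gives $\|\mathcal R(\chi^i)-\mathcal R(\chi)\|_\infty\le C\alpha$, and (B.6) gives $\|\mathcal R(\chi)-\mathcal R(\theta_\sigma)\|_2\le C\tau^2$.

Next,
$$
P(g\varphi)-\varphi Pg=\int_0^\tau P_s\big(\Delta\varphi\,P_{\tau-s}g+2\nabla\varphi\cdot\nabla P_{\tau-s}g\big)\,ds .
$$
This is at most $C\tau\|g\|_{H^1}$ in $L^2$. For $g=\theta_f$ it shows that, in every $C^k$,
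$$
\mathcal R(\theta_f)=\tau(\Delta\varphi-2\nabla Kf\cdot\nabla\varphi)+O(\tau^2).
$$
With Lemma 4.4, these facts give $\|\mathcal R(\theta_\sigma)-\mathcal R(\theta_f)\|_2\le C\tau^2$. Jensen's inequality and the bound $Q\mu\le C$ now yield
$$
\frac1N\sum_i|d^i_t-\mathcal L_t\varphi(Z^i_t)|^2\le C\tau^2 .
$$
Off the event (A.1) we have $|d^i|\le C\lambda$. By exchangeability, $\mathbb E\int_0^T|d_t^1-\mathcal L_t\varphi(Z^1_t)|^2dt\to0$.

Different rods never jump simultaneously, so the corresponding statement holds for products of test functions of $k$ rods. The drifts are bounded in $L^2$ and $M$ is compact, which gives tightness [9, Theorems 3.9.1 and 3.9.4]. Every limit starts from $f_0^{\otimes k}$ and solves the martingale problem for $k$ independent copies of $\mathcal L_t$. That problem is well posed because its coefficients are smooth. ∎

### Proof of Proposition 5.1

We insert the rods one at a time. After $k$ insertions, let $n_k$ be the overlap count and put
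$$
Y^u_k=u^{n_k}\exp\big((1-u)\tfrac kNKf_0\big),\qquad e_k=\|Y_k^0-1\|_{H^{-1}} .
$$
Draw the next rod from $g_k=f_0Y_k^0/\langle f_0,Y_k^0\rangle$, and stop if the denominator is below $\frac12$. Since $Y^0_k$ vanishes where $n_k\geq 1$, no overlap is created.

Before stopping, $g_k\le C$ and $\|g_k-f_0\|_{H^{-1}}\le Ce_k$. By Lemma 4.1(b) and duality, $K$ maps $H^{-1}$ to $L^2$. Hence $\|K_Ng_k-Kf_0\|_2\le C(e_k+N^{-1})$. Moreover,
$$
\mathbb E[Y^u_{k+1}\mid z_1,\dots,z_k]=Y_k^u\,e^{(1-u)Kf_0/N}\Big(1-\frac{1-u}N K_Ng_k\Big).
$$
The drift of $Y^u$ in one step is therefore at most $C(e_k+N^{-1})/N$ in $L^2$. Its increments are at most $C/N$ in $H^{-1}$, by Lemma 4.1(c).

Apply Lemma A.2 to the martingale parts of $Y^u$ for $u\in N^{-2}\mathbb Z\cap[0,1]$, and to $N^{-1}\sum_{j<k}(\delta_{z_{j+1}}-g_j)$ in $H^{-3}$. With probability at least $\frac12$, all of them stay below $\alpha$.

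On this event, Gronwall's lemma for $u=0$ gives $e_k\le C\alpha$, so the procedure never stops when $N$ is large. The same bound follows for the other grid values of $u$ and for the empirical measure. It extends to all $u$ because $|\partial_uY^u_N|\le CN$. Condition on the event and relabel the rods uniformly at random. The resulting density is at most $2C^N$. ∎

### Proof of Theorem 6.1

We construct an observable that measures orientation but has a small gradient on $\Omega_N$. Let $\varphi=\partial_tf_0$, a function of $\omega$. There is $c_1>0$ such that $\langle\varphi,f_t-f_0\rangle\ge2c_1t$ for small $t$.

*Step 1: the observable.* Choose an even, nonnegative, nonzero $\eta\in C_c^\infty(-\frac12,\frac12)$. Choose an odd function $\gamma$ that is smooth away from $0$, equals $\frac12\operatorname{sign}$ near $0$, and is supported in $[-\frac14,\frac14]$. For nonparallel rods write $x'-x=s\omega-s'\omega'+h\nu$, with $\nu$ as in Lemma 4.1. Given a smooth tangent field $W$ on $S^2$, set
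$$
\Psi(z,z')=\gamma(h)\,s\,\eta(s)\,\eta(s')\,\eta(\omega\cdot\omega')\;\nu\cdot W(\omega).
$$
This is supported in $|x'-x|\le\frac54$, so it is well defined on the torus. Define
$$
\Theta=\sum_i\varphi(\omega_i)+\frac1N\sum_{i,j}\Psi(z_i,z_j).
$$
The function $\Psi$ jumps only where the two axes intersect. Thus $\Theta$ is smooth near $\overline\Omega_N$, and
$$
d_{z_i}\Theta=d\varphi(z_i)+\int\Gamma(z_i,z')\,\mu(dz'),\qquad\Gamma(z,z')=d_z\Psi(z,z')+d_z\Psi(z',z).
$$
The differentials in $\Gamma$ are taken off the jump set, and they are bounded.

*Step 2: its mean gradient.* For fixed orientations, $\int\Psi\,dx'=0$ and $dx'=|\omega\times\omega'|\,ds\,ds'\,dh$. The differential of $h$ is
$$
\nu\cdot(dx'+s'd\omega'-dx-s\,d\omega).
$$
Differentiate the identity $\int\Psi\,dx'=0$ in $z$, taking into account the unit jump of $\gamma$. Since $\int s\eta(s)ds=0$, this gives
$$
\int d_z\Psi(z,z')\,dx'=c_\eta|\omega\times\omega'|\,\eta(\omega\cdot\omega')\,(\nu\cdot W)(\nu\cdot d\omega),\qquad c_\eta=\int s^2\eta\int\eta .
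$$
The corresponding integral for the differential in the second argument vanishes, because $d_{z'}h$ does not depend on $s$. Hence $\int\Gamma(z,z')f_t(z')dz'=(\mathsf S_tW)\cdot d\omega$, where
$$
\mathsf S_t(\omega)=c_\eta\int|\omega\times\omega'|\,\eta(\omega\cdot\omega')\,\nu\otimes\nu\;f_t(\omega')\,d\omega' .
$$
As $f_0>0$, the smooth matrix $\mathsf S_0(\omega)$ is positive definite on $\omega^\perp$. Choose $W=-\mathsf S_0^{-1}\nabla_\omega\varphi$. Then $|d\varphi+\int\Gamma f_t|\le Ct$.

*Step 3: nearby configurations.* The quantities $\Theta/N$ and $N^{-1}\sum_i|\nabla_i\Theta|^2$ are integrals against $\mu^{\otimes2}$ and $\mu^{\otimes3}$ of fixed bounded functions that are continuous off Lebesgue-null sets. As functionals of $\mu$, they are therefore weakly continuous at each $f_t$.

Fix a small $t_1\le T$. By compactness of $[0,t_1]$, there is $r>0$ such that the event $\mathcal E=\{\sup_{t\le t_1}\|\mu_t-f_t\|_{H^{-3}}\le r\}$ implies
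$$
\Theta(Z_{t_1})-\Theta(Z_0)\ge c_1t_1N,\qquad\int_0^{t_1}\sum_i|\nabla_i\Theta(Z_t)|^2dt\le C_2t_1^3N .
$$
The constants $c_1$ and $C_2$ do not depend on $t_1$.

*Step 4: reversibility.* Start the process from the uniform law on $\Omega_N$. The Lyons–Zheng decomposition [11, Theorem 5.7.1] states that
$$
\Theta(Z_{t_1})-\Theta(Z_0)=\tfrac12(\mathsf M_{t_1}-\widehat{\mathsf M}_{t_1}).
$$
Here $\mathsf M$ and $\widehat{\mathsf M}$ are continuous martingales for the process and for its time reversal. Each has terminal bracket $2\int_0^{t_1}\sum_i|\nabla_i\Theta|^2dt$.

On $\mathcal E$, one of these martingales has modulus at least $c_1t_1N$. The exponential martingale inequality bounds the stationary probability of $\mathcal E$ by
$$
4\exp\big(-c_1^2N/(4C_2t_1)\big).
$$
Our initial law has density at most $(C_1|M|)^N$ with respect to the uniform law. Choosing $t_1$ small enough completes the proof. ∎
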